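\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\SV}{X^{(n,m)}_{(1,d)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{An elementary proof of non-defectivity for
$\PP^n\times\PP^m$ embedded in bi-degree $(1,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\SV$ be the Segre-Veronese embedding of $\PP^n\times\PP^m$ in bi-degree
$(1,d)$, with $d\geq3$. Bernardi, Carlini and Catalisano proved an
interpolation theorem which implies that all but at most $n$ of the secant
varieties of $\SV$ have the expected dimension. We give a short and
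self-contained proof of their theorem. It needs only linear algebra and
semicontinuity, and it does not use the Alexander-Hirschowitz Theorem.
\end{abstract}

\section*{Introduction}

The linear spaces spanned by $s$ points of a projective variety
$X\subset\PP^N$ fill a dense subset of its $s^{th}$ higher secant variety
$\sigma_s(X)$. A count of parameters predicts the dimension of $\sigma_s(X)$
(see Definition \ref{secant}), and it is a classical problem to decide when the
prediction is right. For Veronese varieties the answer is the theorem of
Alexander and Hirschowitz \cite{AH} on generic double points.

This paper deals with the image $\SV$ of $\PP^n\times\PP^m$ under the embedding
given by $\mathcal O(1,d)$, $d\geq3$. Its secant varieties describe the
simultaneous decompositions of $n+1$ forms of degree $d$ as sums of powers, and
hence the Grassmann defectivity of Veronese varieties (see \cite{DF}).

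Bernardi, Carlini and Catalisano \cite{BCC} found the dimension of
$\sigma_s(\SV)$ for all but at most $n$ values of $s$. Their main result
\cite[Theorem 2.1]{BCC} computes, in degree $d+1$, the Hilbert function of a
scheme in $\PP^{n+m}$ made of linear spaces and double points. The proof is an
induction on $n$ through traces, residual schemes and projections, and each step
calls on the Alexander-Hirschowitz Theorem.

Abo, Brambilla, Galuppi and Oneto \cite[Proposition 4.1]{ABGO} later obtained
the same range of $s$ for $\PP^n\times X$, where $X$ is any non-defective
variety. They use the inductive splitting technique of \cite{BCS} and \cite{AOP}
(see also \cite{AB}). To apply their result to a Veronese variety one again
needs the Alexander-Hirschowitz Theorem.

So in both approaches most of the work lies in that theorem, whose proof remains
long after the simplifications in \cite{Ch}, \cite{BO} and \cite{Po}. In
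\cite{BO}, for instance, the degrees $d\geq4$ require the differential Horace
method, while cubics require four linked inductions with initial cases checked
by computer.

Here we show that an easier statement is enough: {\it if $q$ generic double
points impose dependent conditions on forms of degree $d\geq3$, then the space
of forms singular at them has dimension less than $q$} (Proposition
\ref{weak}). This statement has no exceptional cases. For $d\geq4$ it follows at
once from an exchange argument (Lemma \ref{exchange}), and for $d=3$ we prove it
by writing down products of three linear forms (Lemma \ref{cubics}). The theorem
of \cite{BCC} then follows from a single specialization, with no induction on
$n$.

Several ideas are borrowed. The exchange argument is due to \AA dlandsvik
\cite{Ad} and, independently, to Nenashev \cite{Ne}; we follow the version of
Blomenhofer and Casarotti \cite[Section 3]{BC}. Putting all but $m+1$ of the
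singular points of a cubic on a subspace of codimension three is the idea of
Brambilla and Ottaviani \cite[Section 5]{BO}. The final specialization is the
splitting mentioned above, done in one step, in coordinates which make the
correspondence of \cite[Theorem 1.1]{CGG} explicit. What we have not found in
the literature is the use of Proposition \ref{weak} to bypass \cite{AH}, and the
explicit treatment of cubics in Lemmas \ref{quadruples} and \ref{cubics}.

Theorem \ref{t1} is \cite[Theorem 2.1]{BCC} in full, and everything needed for
it is proved below. Together with Terracini's Lemma it shows (Theorem \ref{t2})
that $\sigma_s(\SV)$ has the expected dimension for $s\leq s_1$ and for
$s\geq s_2$, where
\begin{equation}\label{s1s2}
s_1=(n+1)\left\lfloor\frac{\binom{m+d}{d}}{n+m+1}\right\rfloor,
\qquad
s_2=(n+1)\left\lceil\frac{\binom{m+d}{d}}{n+m+1}\right\rceil .
\end{equation}

\section{Preliminaries and Notation}

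The ground field $K$ is algebraically closed of characteristic $0$.

\begin{defi}\label{secant}
For an irreducible variety $X\subset\PP^N$, the $s^{th}$ {\it higher secant
variety} $\sigma_s(X)$ is the closure of the union of the spaces
$\langle P_1,\dots,P_s\rangle$ with $P_i\in X$. Its {\it expected dimension} is
$\min\{N,\ s(\dim X+1)-1\}$.
\end{defi}

The following classical result \cite{Te} is used only in Theorem \ref{t2}.

\begin{lemma}[{\bf Terracini's Lemma}]\label{terracini}
If $P_1,\dots,P_s$ are generic points of an irreducible variety
$X\subset\PP^N$, then
$\dim\sigma_s(X)=\dim\langle T_{X,P_1},\dots,T_{X,P_s}\rangle$.
\end{lemma}

Fix $m\geq1$ and $d\geq3$. Let $V=K^{m+1}$, and let $S_d$ be the space of forms
of degree $d$ on $V$, of dimension $D=\binom{m+d}{d}$. We represent points of
$\PP^m$ by vectors of $V$. The differential of a form $F$ at $p$ is the linear
form $\nabla F(p)\colon v\mapsto\partial_vF(p)$. For a list $A\in V^k$ set
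$$L(A)=\{F\in S_d\mid \nabla F(a)=0\text{ for all }a\in A\},$$
and let $h(k)$ be the dimension of $L(A)$ for generic $A$. Then
$h(k)\geq D-k(m+1)$. We call $k$ generic double points {\it independent} in
degree $d$ if equality holds, that is, if the differentials of a form at $k$
generic points can be prescribed arbitrarily. Otherwise we call them
{\it dependent}.

We will use two elementary facts. Vanishing at a generic point lowers the
dimension of a nonzero space of forms by exactly one. The rank of a linear
system whose coefficients are polynomials in some parameters is largest for
generic values of the parameters (semicontinuity).

\begin{lemma}[see \cite{Ad}, \cite{BC}]\label{exchange}
If $q$ generic double points are dependent in degree $d$, then
$h(q)\leq\binom m2$.
\end{lemma}

\begin{proof}
Let $c_k=h(k)-h(k+1)$, and note that $c_k=0$ only if $h(k)=0$. Fix a nonzero
$p\in V$. Since $GL(V)$ is transitive on nonzero vectors, $p$ may serve as a
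further generic point for a generic list $A$. Put
$$E(A)=\{v\in V\mid \partial_vF(p)=0\text{ for all }F\in L(A)\}.$$
For generic $A\in V^k$ the map $F\mapsto\nabla F(p)$ has rank $c_k$ on $L(A)$,
so $\dim E(A)=m+1-c_k$. Adding a point to $A$ can only enlarge $E(A)$, hence
$c_{k+1}\leq c_k$. We claim that
\begin{equation}\label{strict}
c_{k+1}=c_k\leq m\quad\Longrightarrow\quad c_k=0 .
\end{equation}

Assume $c_{k+1}=c_k\leq m$. By dimension, the space $E$ of $k+1$ generic points
equals the space $E$ of any $k$ of them. Exchanging one point at a time, we get
$E(A)=E(B)$ for generic $(A,B)\in V^k\times V^k$. Thus $E(A)$ is a fixed
subspace $E_0$ for all $A$ in a dense open set $U\subset V^k$, and $E_0\neq0$
because $c_k\leq m$.

If $g\in GL(V)$ fixes $p$, then $E(gA)=gE(A)$, and choosing
$A\in U\cap g^{-1}U$ gives $gE_0=E_0$. Any $v\notin Kp$ is sent to $v+p$ by some
such $g$, so $p\in E_0$. By Euler's formula $\partial_pF(p)=d\cdot F(p)$, every
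form of $L(A)$ then vanishes at the further generic point $p$. Hence $L(A)=0$,
which proves (\ref{strict}).

If $q$ generic double points are dependent, then
$c_0+\dots+c_{q-1}<q(m+1)$, so $c_{q-1}\leq m$. From there on, by
(\ref{strict}), the $c_k$ decrease strictly until they vanish. Therefore
$$h(q)=c_q+c_{q+1}+\cdots\leq(m-1)+(m-2)+\dots+1=\binom m2.\qedhere$$
\end{proof}

\section{Double points in $\PP^m$}

The bound of Lemma \ref{exchange} will suffice for $d\geq4$. For cubics we will
use points with four nonzero coordinates, whose positions are given by the next
lemma.

\begin{lemma}\label{quadruples}
For every $r\geq2$ there is a list of at least $r(r-4)/6$ quadruples, each made
of four distinct elements of $\{1,\dots,r\}$, with the following property: if
$(i,j,k,l)$ is in the list, then none of the pairs $\{i,j\}$, $\{j,k\}$,
$\{k,l\}$ is contained in an earlier quadruple.
\end{lemma}

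\begin{proof}
Set $f(r)=r(r-4)/6$ for $r$ odd and $f(r)=r(r-4)/6+1/2$ for $r$ even. We build a
list of length at least $f(r)$. For $r=2,3$ take the empty list, and for $r=4$
take $(1,2,3,4)$. To pass from $r$ to $r+3$ we need $f(r+3)-f(r)$ more
quadruples, that is, $r-1$ if $r$ is even and $r$ if $r$ is odd.

Call the new elements $a,b,c$, and append the $r-1$ quadruples
$$(1,b,2,a),\quad(2,c,3,a),\quad(3,b,4,a),\quad(4,c,5,a),\quad\dots$$
The three pairs of the $i^{th}$ one have not occurred before: each contains a
new element, $i+1$ has not yet appeared with a new element, and $b,c$ alternate.
If $r$ is odd, append also $(1,c,b,r)$. This is allowed because so far $1$ has
not appeared with $c$, nor $c$ with $b$, nor $b$ with $r$.
\end{proof}

\begin{lemma}\label{cubics}
For every $r\geq1$, $q_r=\lceil r(r+2)/6\rceil$ generic double points of
$\PP^{r-1}$ are independent in degree $3$.
\end{lemma}

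\begin{proof}
Let $e_1,\dots,e_r$ be the standard basis of $K^r$, with coordinates
$y_1,\dots,y_r$. By semicontinuity it is enough to find $q_r$ points at which
the differentials of a cubic can be prescribed arbitrarily. If $r\leq4$, then
$q_r=r$, and we take the points $e_i$ and the cubics $y_i^2y_j$.

Let $r\geq5$ and argue by induction. We have
$$\nu:=q_r-r=\lceil r(r-4)/6\rceil\leq\lceil(r-3)(r-1)/6\rceil=q_{r-3}.$$
Consider the subspace of codimension three and the linear forms
$$\Lambda=\Big\{\sum_k y_k=\sum_k ky_k=\sum_k k^2y_k=0\Big\},\qquad
\ell_{ij}=\sum_k(k-i)(k-j)\,y_k .$$
The $\ell_{ij}$ lie in the three-dimensional space $\Lambda^\perp$ of linear
forms vanishing on $\Lambda$, and $\ell_{ij}(e_k)=0$ exactly when
$k\in\{i,j\}$. Our points are $e_1,\dots,e_r$ and generic points
$z_1,\dots,z_\nu$ of $\Lambda$. We reach the prescribed differentials in three
steps, each of which preserves what the previous ones have achieved.

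\smallskip
{\it Step 1: the restrictions to $\Lambda$ of the differentials at the
$z_\alpha$.} These can be prescribed by the inductive hypothesis, since
$\nu\leq q_{r-3}$ and every cubic on $\Lambda$ extends to $K^r$. From now on we
add only cubics vanishing on $\Lambda$, which does not change these
restrictions.

\smallskip
{\it Step 2: the differentials at the $e_i$.} Fix $i$. For $j\neq i$, the cubics
$y_iy_j\ell_{jj}$ and $y_i^2\ell_{jj}$ vanish on $\Lambda$ and are singular at
every $e_k$ with $k\neq i$. At $e_i$, the differential of the first is a nonzero
multiple of $y_j$, and the differential of the second has a nonzero coefficient
of $y_i$. As $j$ varies, these differentials span all linear forms.

\smallskip
{\it Step 3: the rest of the differentials at the $z_\alpha$.} Let $C$ be the
space of cubics vanishing on $\Lambda$ and singular at $e_1,\dots,e_r$. It
remains to show that the map
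\begin{equation}\label{normal}
C\longrightarrow(\Lambda^\perp)^\nu,\qquad
F\longmapsto(\nabla F(z_1),\dots,\nabla F(z_\nu))
\end{equation}
is onto. Since $C$ does not depend on the $z_\alpha$, by semicontinuity it is
enough to check this for one choice of them in $\Lambda$. Take the first $\nu$
quadruples of Lemma \ref{quadruples}, and let $z_\alpha$ be a nonzero vector of
$\Lambda$ supported on the $\alpha^{th}$ one. It exists because $\Lambda$ has
codimension three, and all its four coordinates are nonzero by Vandermonde's
determinant.

For $i\neq j$ the cubic $F_{ij}=y_iy_j\ell_{ij}$ lies in $C$, since two of its
factors vanish at each $e_k$. Moreover
$$\nabla F_{ij}(z)=y_i(z)\,y_j(z)\,\ell_{ij}\qquad\text{for }z\in\Lambda .$$
So, if $(i,j,k,l)$ is the $\alpha^{th}$ quadruple, the cubics
$F_{ij},F_{jk},F_{kl}$ are singular at $z_1,\dots,z_{\alpha-1}$, and their
differentials at $z_\alpha$ are nonzero multiples of
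$\ell_{ij},\ell_{jk},\ell_{kl}$. These three forms are linearly independent
(evaluate a relation at $e_k$ and at $e_j$), hence they are a basis of
$\Lambda^\perp$. On these $3\nu$ cubics the matrix of (\ref{normal}) is
therefore block triangular with invertible diagonal blocks, and (\ref{normal})
is onto.
\end{proof}

\begin{propos}\label{weak}
Let $d\geq3$ and $m\geq1$. If $q$ generic double points of $\PP^m$ are dependent
in degree $d$, then $h(q)<q$. Consequently, for all $u\geq q\geq0$, the space of
forms of degree $d$ singular at $q$ generic points and vanishing at $u$ further
generic points has dimension
$$\max\{D-q(m+1)-u,\ 0\}.$$
\end{propos}

\begin{proof}
Suppose the double points are dependent. If $d\geq4$, then
$$D\geq\binom{m+4}{4}\geq(m+2)\binom m2\geq(m+2)\,h(q).$$
The last inequality is Lemma \ref{exchange}, and the middle one holds because
$$(m+1)(m+3)(m+4)-12m(m-1)=m(m-2)^2+27m+12>0.$$
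Hence $q(m+1)>D-h(q)\geq(m+1)h(q)$, that is, $h(q)<q$.

If $d=3$, Lemma \ref{cubics} with $r=m+1$ says that $q'=\lceil D/(m+2)\rceil$
generic double points are independent. Hence $q>q'$ and
$$h(q)\leq h(q')=D-q'(m+1)\leq q'<q.$$

Finally, the space in the second assertion has dimension $\max\{h(q)-u,0\}$. If
the double points are independent, this is the stated value. If they are
dependent, both values are $0$, since $D-q(m+1)<h(q)<q\leq u$.
\end{proof}

\section{Segre-Veronese embeddings of $\PP^n\times\PP^m$}

We come to the main theorem of \cite{BCC}.

\begin{theorem}\label{t1}
Let $d\geq3$, $n,m\geq1$, $q,t\geq0$ and $s=(n+1)q$. In $\PP^{n+m}$ take generic
linear spaces $H_1\simeq\PP^{n-1}$ and $H_2\simeq\PP^{m-1}$, generic points
$P_1,\dots,P_s$, and generic $n$-dimensional linear spaces $W_1,\dots,W_t$
through $H_1$. Let
$$\XX=dH_1+H_2+2P_1+\dots+2P_s+W_1+\dots+W_t$$
be the scheme with ideal
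$I_{H_1}^d\cap I_{H_2}\cap\bigcap_iI_{P_i}^2\cap\bigcap_jI_{W_j}$. Then
$$\dim(I_\XX)_{d+1}=
\max\left\{(n+1)\binom{m+d}{d}-s(n+m+1)-t(n+1),\ 0\right\}.$$
\end{theorem}

\begin{proof}
Since $H_1$ and $H_2$ are disjoint, there are coordinates
$x_1,\dots,x_n,y_0,\dots,y_m$ in which
$$H_1=\{y_0=\dots=y_m=0\},\qquad H_2=\{y_0=x_1=\dots=x_n=0\}.$$
Looking at monomials, we see that $(I_{H_1}^d\cap I_{H_2})_{d+1}$ consists of
the forms
$$F=y_0F_0(y)+x_1F_1(y)+\dots+x_nF_n(y),\qquad F_0,\dots,F_n\in S_d,$$
and has dimension $(n+1)D$.

Work in the chart $y_0=1$, where $F=F_0+\sum_k x_kF_k$. Let $P_i$ be the point
$x=a_i$, $y=p_i$, and let $W_j$ be given by $y=w_j$. Here the
$a_i=(a_{i1},\dots,a_{in})$ are generic in $K^n$, and the $p_i,w_j$ are generic
points of $\PP^m$. Then $F$ is singular at $P_i$ if and only if
\begin{equation}\label{condP}
F_0(p_i)=\dots=F_n(p_i)=0,\qquad
\frac{\partial}{\partial y_l}\Big(F_0+\sum_{k=1}^na_{ik}F_k\Big)(p_i)=0
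\quad(1\leq l\leq m),
\end{equation}
and $F$ vanishes on $W_j$ if and only if
\begin{equation}\label{condW}
F_0(w_j)=\dots=F_n(w_j)=0.
\end{equation}
These are $s(n+m+1)+t(n+1)$ linear equations, so $\dim(I_\XX)_{d+1}$ is at least
the stated value. By semicontinuity, it is enough to attain that value for one
choice of the $a_i$.

Divide the $P_i$ into $n+1$ groups of $q$ points, numbered $0,\dots,n$. Keep the
$p_i$ and $w_j$ generic. Take $a_i=0$ in group $0$, and let $a_i$ be the
$k^{th}$ unit vector in group $k\geq1$. In the new unknowns
$$G_0=F_0,\qquad G_k=F_0+F_k\quad(1\leq k\leq n),$$
the equations (\ref{condP}) and (\ref{condW}) separate. They say that each $G_k$
is singular at the $q$ points $p_i$ of group $k$, and vanishes at the other $nq$
points $p_i$ and at the $t$ points $w_j$. Since $nq+t\geq q$, Proposition
\ref{weak} applies to each $G_k$. The space of solutions therefore has dimension
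$$(n+1)\max\{D-q(m+1)-nq-t,\ 0\},$$
which is the stated value.
\end{proof}

\begin{corol}\label{c1}
Let $d\geq3$ and $n,m\geq1$, and let $s_1,s_2$ be as in $(\ref{s1s2})$. For
any $s$, let $\XX=dH_1+H_2+2P_1+\dots+2P_s$, with $H_1$, $H_2$ and the $P_i$
generic as above. Then
$$\dim(I_\XX)_{d+1}=
\begin{cases}
(n+1)D-s(n+m+1)&\text{for }s\leq s_1,\\
0&\text{for }s\geq s_2.
\end{cases}$$
\end{corol}

\begin{proof}
By Theorem \ref{t1} with $t=0$, the equations (\ref{condP}) are independent for
$s=s_1$ and have only the zero solution for $s=s_2$. The first property survives
when points are removed, and the second when points are added.
\end{proof}

\begin{theorem}\label{t2}
Let $d\geq3$, $n,m\geq1$ and $N=(n+1)\binom{m+d}{d}-1$. Then
$$\dim\sigma_s\left(\SV\right)=
\begin{cases}
s(n+m+1)-1&\text{for }s\leq s_1,\\
N&\text{for }s\geq s_2.
\end{cases}$$
\end{theorem}

\begin{proof}
By Lemma \ref{terracini}, the codimension of $\sigma_s(\SV)$ in $\PP^N$ is the
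dimension of the space of forms $x_0F_0(y)+\dots+x_nF_n(y)$ of bi-degree $(1,d)$
singular at $s$ generic points of $\PP^n\times\PP^m$. In the chart $x_0=y_0=1$
this space is defined by the equations (\ref{condP}), so its dimension is given
by Corollary \ref{c1}.
\end{proof}

\begin{rem}
If $n+m+1$ divides $\binom{m+d}{d}$, then $s_1=s_2$ and every secant variety of
$\SV$ has the expected dimension. Otherwise $s_2-s_1=n+1$, and Theorem \ref{t2}
covers all $s$ except the $n$ values strictly between $s_1$ and $s_2$, exactly
as in \cite{BCC}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} H. Abo, M. C. Brambilla, {\it On the dimensions of secant varieties
of Segre-Veronese varieties}, arXiv:0912.4342.

\bibitem{ABGO} H. Abo, M. C. Brambilla, F. Galuppi, A. Oneto,
{\it Non-defectivity of Segre-Veronese varieties}, arXiv:2406.20057.

\bibitem{AOP} H. Abo, G. Ottaviani, C. Peterson, {\it Induction for secant
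varieties of Segre varieties}, Trans. Amer. Math. Soc. 361 (2009), 767--792.

\bibitem{Ad} B. \AA dlandsvik, {\it Varieties with an extremal number of
degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988), 16--26.

\bibitem{AH} J. Alexander, A. Hirschowitz, {\it Polynomial interpolation in
several variables}, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem{BCC} A. Bernardi, E. Carlini, M. V. Catalisano, {\it Higher secant
varieties of $\PP^n\times\PP^m$ embedded in bi-degree $(1,d)$},
arXiv:1004.2614.

\bibitem{BC} A. Taveira Blomenhofer, A. Casarotti, {\it Nondefectivity of
invariant secant varieties}, arXiv:2312.12335.

\bibitem{BO} M. C. Brambilla, G. Ottaviani, {\it On the Alexander-Hirschowitz
Theorem}, J. Pure Appl. Algebra 212 (2008), 1229--1251.

\bibitem{BCS} P. B\"urgisser, M. Clausen, M. A. Shokrollahi, {\it Algebraic
Complexity Theory}, Springer, 1997.

\bibitem{CGG} M. V. Catalisano, A. V. Geramita, A. Gimigliano, {\it Higher
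secant varieties of Segre-Veronese varieties}, arXiv:math/0309399.

\bibitem{Ch} K. A. Chandler, {\it A brief proof of a maximal rank theorem for
generic double points in projective space}, Trans. Amer. Math. Soc. 353 (2001),
1907--1920.

\bibitem{DF} C. Dionisi, C. Fontanari, {\it Grassmann defectivity \`a la
Terracini}, arXiv:math/0112149.

\bibitem{Ne} G. Nenashev, {\it A note on Fr\"oberg's conjecture for forms of
equal degrees}, C. R. Math. Acad. Sci. Paris 355 (2017), 272--276.

\bibitem{Po} E. Postinghel, {\it A new proof of the Alexander-Hirschowitz
interpolation theorem}, arXiv:1003.0323.

\bibitem{Te} A. Terracini, {\it Sulle $V_k$ per cui la variet\`a degli $S_h$
$(h+1)$-seganti ha dimensione minore dell'ordinario}, Rend. Circ. Mat. Palermo
31 (1911), 392--396.

\end{thebibliography}
\end{document}
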